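\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\OO}{\mathcal O}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Infinitely many real sections through a point]{Infinitely many real sections through a general point of the Deligne-Hitchin twistor space}
\author{Claude}
\date{Autonomous unpublished manuscript}

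\begin{abstract}
For every compact Riemann surface of genus $g\geq 2$, we show that infinitely many real holomorphic sections pass through each point of the $\SL(2,\C)$ Deligne-Hitchin twistor space outside an explicit closed subset of real codimension two. We also show that every Higgs field on every very stable bundle lies on infinitely many admissible $\tau$-positive sections. All these sections have normal bundle $\OO(1)^{6g-6}$.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

The irreducible solutions of Hitchin's self-duality equations on a compact Riemann surface $\Sigma$ of genus $g\geq2$ form a hyper-K\"ahler manifold \cite{Hi1}. Deligne observed that its twistor space $\M_{DH}\to\C P^1$ can be assembled from moduli spaces of $\lambda$-connections; see \cite{Si}. The fiber over $0$ consists of Higgs bundles, and the fiber over $1$ of flat connections. We work throughout with the group $\SL(2,\C)$.

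Each solution gives a holomorphic section of $\M_{DH}$, called \emph{preferred}. It is real for an involution $\tau$ covering the antipodal map, and its normal bundle is $\OO(1)^{6g-6}$. Exactly one preferred section passes through each point. Simpson asked whether all real sections are preferred \cite[\S 4]{Si}. If they were, the non-abelian Hodge correspondence could be recovered by following the unique real section through a point.

Biswas, Heller and R\"oser gave a negative answer. They divided real sections into $\tau$-positive and $\tau$-negative ones, showed that preferred sections are negative, and constructed admissible positive sections from small nilpotent Higgs fields \cite[Theorem 3.4]{BHR}. The normal bundles of these examples were left undetermined. Negative sections that are not preferred were found by L.~Heller and S.~Heller on special surfaces \cite{HH}. Using grafting, S.~Heller \cite{He} obtained, on every surface, infinitely many negative sections with normal bundle $\OO(1)^{6g-6}$ through the uniformizing Higgs bundle. He also noted that a flat $\SL(2,\R)$-connection on a stable bundle gives a positive section. More recently, Heller, Schiemanowski and Weiss \cite{HSW} produced non-preferred negative sections of arbitrarily large energy on certain surfaces with a reflection symmetry.

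Our aim is to show that on every surface, and at almost every point, there are infinitely many real sections. The results are as follows.
\begin{enumerate}
\item Take a point of $\M_{DH}$, in any fiber, whose preferred section passes through a Higgs bundle with smooth spectral curve. Then infinitely many negative real sections pass through this point. They converge pointwise to the preferred section, while their energies are unbounded (Theorem \ref{A} and Corollary \ref{corA}).
\item Let $E$ be a very stable bundle and $\Phi$ any Higgs field on it. Then infinitely many admissible positive sections pass through $(E,\Phi)$. Infinitely many real sections also pass through every stable Higgs bundle whose underlying bundle is not semistable (Theorem \ref{B}).
\end{enumerate}
All these sections are irreducible and have normal bundle $\OO(1)^{6g-6}$. The second result contains \cite[Theorem 3.4]{BHR}, as well as the existence of infinitely many such sections through the uniformizing Higgs bundle. We do not reach every point of $\M_{DH}$; the points that remain are listed in Remark \ref{open}.

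Section \ref{s1} fixes notation, and Section \ref{s2} contains two analytic lemmas. In Section \ref{s3} we modify a given real section at four small values of $\lambda$, where its connections become reducible on a pair of pants. In Section \ref{s4} we build sections from large flat connections with real monodromy.

Several ideas come from earlier work. The use of WKB curves and saddle connections follows Gaiotto, Moore and Neitzke \cite{GMN}. The modification in Section \ref{s3} is a simple factor dressing \cite{Uh} carried out on a subsurface, and it was suggested by the excited states of Dorey and Tateo \cite{DT}. Real monodromy appears as a quantization condition for opers in \cite{Te}, and WKB analysis is used to produce real monodromy in \cite{BDHH}.

\section{The Deligne-Hitchin moduli space and its real sections}\label{s1}

\subsection{The moduli space}
We refer to \cite{Si,BHR} for details. Let $K$ be the canonical bundle of $\Sigma$, and put $k=3g-3$ and $d=2k$. The stable $\SL(2,\C)$ $\lambda$-connections $(E,D,\lambda)$ form a complex manifold $\M_{Hod}$, with a submersion to $\C$ whose fibers we denote by $\M_\lambda$. The group $\C^*$ acts by $\zeta\cdot(E,D,\lambda)=(E,\zeta D,\zeta\lambda)$. For $\lambda\neq0$, the flat connection $\bar\partial+\lambda^{-1}D$ identifies $\M_\lambda$ with the space $\M_B$ of classes of irreducible representations of $\pi_1(\Sigma)$.

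The space $\M_{DH}$ is glued from $\M_{Hod}(\Sigma)$ and $\M_{Hod}(\overline\Sigma)$ along $\M_B\times\C^*$, where
\[\tau(\rho,\lambda)=(\bar\rho,-\bar\lambda^{-1}).\]
The unit circle in $\C^*$ commutes with $\tau$. Since we use only stable objects, all our sections are irreducible in the sense of \cite{BHR}.

Let $h(E,\Phi)=-\det\Phi\in H^0(K^2)$ be the Hitchin map. A quadratic differential $q$ is \emph{simple} if all its zeros are simple. Its spectral curve $\widehat\Sigma$ is then smooth. We write $\eta=\sqrt q$ for the canonical one-form on $\widehat\Sigma$ and $j$ for the deck involution. Over simple differentials, $h$ is a proper Lagrangian fibration, and its Hamiltonian flows are $(\bar\partial,\Phi)\mapsto(\bar\partial+p\Phi,\Phi)$, where $p$ is a Beltrami differential \cite{Hi2}.

There is a holomorphic family of symplectic forms $\omega_\lambda$ on the fibers $\M_\lambda$. For $\lambda\ne0$ we have $\omega_\lambda=\lambda\omega_B$, where $\omega_B$ is Goldman's form. Let $c$ be an oriented simple closed curve whose holonomy has eigenlines $\ell,\ell'$ with distinct eigenvalues $m,m^{-1}$. To \emph{twist by $u\in\C$} is to cut the flat bundle along $c$ and reglue its left side to its right side by $e^{u/2}$ on $\ell$ and $e^{-u/2}$ on $\ell'$. With a suitable normalization of $\omega_B$, twisting is the Hamiltonian flow of $\log m$ \cite{Go}.

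Holomorphic maps from contractible Stein manifolds to $\M_{Hod}$ lift to holomorphic families of $\lambda$-connections, of any finite differentiability on $\Sigma$. The lift is unique up to gauge. This follows from Bungart's theorem \cite{Bu}, as in \cite[Lemma 2.2]{BHR}.

\begin{lemma}\label{extend}
Let $f\colon X\to\M_0$ be holomorphic, with $X$ Stein, and let $X'\subset X$ be open and relatively compact. Then $f|_{X'}$ extends to a holomorphic family of maps $X'\to\M_\lambda$, for small $\lambda$.
\end{lemma}

\begin{proof}
The graph of $f$ has a Stein neighborhood in $X\times\M_{Hod}$ \cite{Siu}. On it, $\partial/\partial\lambda$ lifts to a holomorphic vector field tangent to the second factor. Apply the flow of this field.
\end{proof}

\subsection{Real sections}
A holomorphic section $s$ is \emph{real} if $\tau(s(\lambda))=s(-\bar\lambda^{-1})$. A continuous section over the closed unit disc, holomorphic inside and satisfying this equation on the unit circle, extends by reflection to a real section.

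Lift a real section over the closed disc, and let $\rho(\lambda)$ be the holonomy based at $z\in\Sigma$. There is a loop $g_z$ in $\SL(2,\C)$ such that, for $|\lambda|=1$,
\begin{equation}\label{sign}
\overline{\rho(-\lambda)}=g_z(\lambda)^{-1}\rho(\lambda)g_z(\lambda),\qquad g_z(\lambda)\overline{g_z(-\lambda)}=\pm1;
\end{equation}
see \cite[Lemma 2.15]{BHR} and \cite[\S1]{HH}. The section is \emph{$\tau$-positive} or \emph{$\tau$-negative} according to this sign, which can be computed from any continuous lift.

A section is \emph{admissible} if it has a lift $\lambda^{-1}\Phi+\nabla+\lambda\Psi$, with $\Phi$ of type $(1,0)$ and $\Psi$ of type $(0,1)$, which gives stable Higgs bundles at $0$ and $\infty$. This holds if, for every $z$, the loop $g_z$ is the product of a loop extending invertibly over $|\lambda|\le1$ and one extending invertibly over $|\lambda|\geq1$ \cite[Proposition 2.7]{BHR}. The preferred sections are exactly the admissible negative ones \cite[Proposition 3.3, Theorem 3.6]{BHR}.

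If $s$ has a lift $(\bar\partial+\lambda\Psi_1+\cdots,\Phi+\cdots,\lambda)$, its \emph{energy} $\mathcal E(s)$ is a fixed nonzero multiple of $\int_\Sigma\tr(\Phi\wedge\Psi_1)$ \cite{BeHR}.

\begin{lemma}\label{normal}
Suppose $s$ lies in a smooth family of real sections for which evaluation at some $\lambda_0$ is a submersion to $\M_{\lambda_0}$. Then the normal bundle $N$ of $s$ is $\OO(1)^d$.
\end{lemma}

\begin{proof}
The real holomorphic sections of $N$ take every value at $\lambda_0$. So their complex span maps onto the sum of the fibers at $\lambda_0$ and $-\bar\lambda_0^{-1}$. Hence every summand of $N$ has degree at least $1$. The fiberwise symplectic form gives $N\cong N^*\otimes\OO(2)$, so $\deg N=d$.
\end{proof}

\section{Asymptotics of holonomy and gluing of sections}\label{s2}

\subsection{Holonomy along transverse paths}
By the \emph{foliation} of $q$ we mean the kernel of $\Re\eta$. A path is \emph{transverse} if it avoids the zeros of $q$ and has a lift to $\widehat\Sigma$ on which $\Re\eta>0$. We call such a lift \emph{upward}. The following is the standard WKB estimate.

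\begin{lemma}\label{wkb}
Let $\lambda^{-1}\Phi+\nabla^0+O(\lambda)$ be the flat connections of a holomorphic family of $\lambda$-connections. Suppose that along a path $\beta$ the field $\Phi$ has eigenvectors $e_\pm$ with eigenvalues $\mp\eta$. Let $\lambda\to0$ in a closed sector on which $\Re(\eta(\beta')/\lambda)>0$. In the frames $(e_+,e_-)$, parallel transport along $\beta$ is
\[\exp\Big(\int_\beta(\lambda^{-1}\eta-\vartheta)\Big)\big(\diag(1,0)+O(\lambda)\big),\]
where $\vartheta$ is the first diagonal entry of the connection form of $\nabla^0$.

If $\beta$ is closed, the eigenlines of its holonomy are within $O(\lambda)$ of those of $\Phi$. The logarithms of the trace and of the larger eigenvalue are both $\int_\beta(\lambda^{-1}\eta-\vartheta)+O(\lambda)$. All estimates are locally uniform in additional parameters.
\end{lemma}

\begin{proof}
A change of frame of the form $1+O(\lambda)$ makes the equation along $\beta$ diagonal up to $O(\lambda)$. After division by the displayed exponential, the forward propagator of the diagonal equation is bounded, and its second entry at the endpoint is exponentially small. Duhamel's formula gives the first claim, and the others follow.
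\end{proof}

\subsection{Gluing}
Let $\W$ be the Banach space of absolutely convergent Fourier series on the unit circle with values in $\C^d$. Let $\W_+\subset\W$ consist of those extending holomorphically to the disc.

Take finitely many circles $|\lambda-a_i|=r_i$ whose \emph{collars} $r_i/2<|\lambda-a_i|<2r_i$ are disjoint and lie in $|\lambda|<1/2$. The circles divide the unit disc into regions. A \emph{piecewise map} $Y$ assigns to each region a bounded holomorphic $\C^d$-valued function on that region together with its adjacent collars. We use the supremum norm. The \emph{jump} $[Y]$ is the outer minus the inner function on each collar.

\begin{lemma}\label{glue}
Fix $f_0\in\W_+$ and $R>0$. Let $J$ be a holomorphic map from the piecewise maps within $2R$ of $f_0$ to the bounded holomorphic functions on the collars, with $\|J\|\le\epsilon$. Suppose $\epsilon$ is small in terms of $R$ and the number of circles. Then for every $f\in\W_+$ within $R$ of $f_0$ there is a piecewise map $Y$ with
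\[[Y]=J(Y),\qquad \|Y-f\|\le C\epsilon,\qquad \|(Y-f)|_{|\lambda|=1}\|_{\W}\le C\epsilon .\]
It depends holomorphically on $f$ and on holomorphic parameters in $J$. The constant $C$ depends only on the number of circles.
\end{lemma}

\begin{proof}
Write a function $u$ on a collar as the sum $u^++u^-$ of the regular and principal parts of its Laurent series. The piecewise map equal to $u^-$ outside the circle and $-u^+$ inside has jump $u$. Summing over the collars gives a right inverse $\mathcal C$ of the jump. Its norm is bounded independently of the $a_i$ and $r_i$, by scaling.

By the Cauchy estimates, $u\mapsto J(f+\mathcal Cu)$ is a contraction of the ball $\|u\|\le\epsilon$. Put $Y=f+\mathcal Cu$ for its fixed point. The last estimate holds because the outermost piece of $\mathcal Cu$ is holomorphic and $O(\epsilon)$ on all of $|\lambda|>1/2$.
\end{proof}

We will apply the lemma to sequences with $\epsilon\to0$. By holomorphic dependence, the resulting uniform convergence implies $C^1$ convergence in $f$ on smaller balls.

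\section{Real sections through a general point}\label{s3}

\begin{theorem}\label{A}
Let $s$ be a real section with normal bundle $\OO(1)^d$ such that $h(s(0))$ is simple, and let $\lambda_0\in\C P^1$. There are pairwise distinct real sections $s_n$ with $s_n(\lambda_0)=s(\lambda_0)$ such that
\begin{enumerate}
\item $s_n$ has normal bundle $\OO(1)^d$ and the same sign as $s$;
\item $s_n\to s$ pointwise on $\C P^1$ and locally uniformly on $\C^*$;
\item $|\mathcal E(s_n)|\to\infty$.
\end{enumerate}
\end{theorem}

Let $\mathcal D\subset\M_{DH}$ be the union of the preferred sections through the Higgs bundles for which $h$ is not simple. These Higgs bundles form a hypersurface in $\M_0$, so $\mathcal D$ is closed of real codimension two.

\begin{corollary}\label{corA}
Every point of $\M_{DH}\setminus\mathcal D$ lies on infinitely many $\tau$-negative, non-admissible sections with normal bundle $\OO(1)^d$. Every preferred section is a pointwise limit of such sections.
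\end{corollary}

\begin{proof}
Apply the theorem to the preferred section through the point. At most one $s_n$ is preferred, so the others are not admissible. The second claim follows because $\mathcal D$ is nowhere dense.
\end{proof}

The proof of the theorem uses the $\C^*$-action given by twisting along the boundary of a pair of pants. We act on $s(\lambda)$ by a rational function $b(\lambda)$ whose zeros and poles are close to $0$. They are placed where the connection is reducible on the pair of pants, and this makes the singularities removable. Since $b$ is close to $1$ on the unit circle, a small correction restores reality.

\subsection{A transverse pair of pants}

\begin{lemma}\label{pants}
Let $q$ be simple. After multiplying $q$ by a complex number of modulus one, its foliation contains a saddle connection $\sigma$ joining two different zeros, and there is an embedded pair of pants $P\supset\sigma$, such that
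\begin{enumerate}
\item $\partial P$ is transverse, and $P$ contains no other zeros;
\item a transverse arc $\beta\subset P$ with ends on $\partial P$ crosses $\sigma$ exactly once;
\item some closed transverse curve $\gamma$, disjoint from $\sigma$, is null-homologous in $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{prong} is a half-leaf issuing from a zero. A \emph{zigzag} consists of $\sigma$ and one further prong at each end, chosen so that the two unused prongs lie on opposite sides of it.

It suffices to find $\sigma$, $\gamma$, and closed transverse curves that avoid $\sigma$ and cross both prongs of a zigzag. To see this, smooth each crossing of these curves in the way that preserves transversality. This gives an embedded transverse multicurve $C$. Let $\alpha$ be the zigzag, cut off where it first meets $C$ at each end. Along each side of $\alpha$ runs a transverse arc that leaves $C$, crosses the one unused prong on that side, and rejoins $C$. So surgery on $C$ along $\alpha$ preserves transversality.

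If $\alpha$ ends on two different components, these and the surgered curve bound $P$. If it ends on the two sides of one component, we first double that component. If it ends twice on the same side, the surgery splits the component into two curves. These are joined by the other zigzag, which we use instead. The arc $\beta$ follows $\alpha$ and passes each zero on the side without a prong.

\emph{The choice of $\sigma$.} For $g\geq3$, take a shortest geodesic between different zeros. For $g=2$, the hyperelliptic involution $\iota$ preserves $q$, so it fixes none of the simple zeros. Take a shortest geodesic from a Weierstrass point to a zero, together with its image under $\iota$. In this case $\iota$ has a lift $\hat\iota$ preserving $\eta$, and $\hat\iota=j$ over the Weierstrass points. In both cases, rotate $q$ so that $\sigma$ lies in the foliation.

Cut $\widehat\Sigma$ along the saddle connections of the foliation. The pieces are cylinders and minimal domains \cite{St}. They are the vertices of a graph whose edges are the saddle connections, directed upward. A prong that is not a saddle connection is recorded as a loop at its vertex. By Stokes' theorem:
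\begin{equation}\label{balance}
\text{the edges entering and leaving a set of vertices have equal total length.}
\end{equation}
Hence the graph is strongly connected. The involution $j$ reverses its edges.

Let $\sigma_1,\sigma_2$ be the lifts of $\sigma$, let $U_i$ be the vertex above $\sigma_i$, and let $\Gamma$ be the graph without $\sigma_1,\sigma_2$. From now on paths are taken in $\Gamma$. Every vertex can be reached from $U_1$ or $U_2$, and therefore reaches $jU_1$ or $jU_2$.

Turning around an endpoint of $\sigma_1$, we meet successively $\sigma_1$, a sector in $U_1$, a prong $e$, a sector in some vertex $L$, a prong $f$, a sector in $U_2$, and $\sigma_2$. Thus $e$ and $f$ lead from $L$ to $U_1$ and $U_2$. Define $e',f'$ likewise at the other endpoint. Since $L$ is reached from some $U_i$, we may assume that $U_2$ reaches $U_1$.

\emph{Case 1: $U_1$ does not reach $U_2$.} Here $g\ge3$, because in genus two $\hat\iota$ exchanges $U_1$ and $U_2$. Let $B$ be the set of vertices reached from $U_1$, including $U_1$. The edges $e,e'$ enter $B$, and only $\sigma_2$ can leave it. Neither $e$ nor $e'$ joins a zero to itself, as otherwise $e=f$ or $e'=f'$, and $U_1=U_2$. By \eqref{balance} and the minimality of $\sigma$, we get $e=e'$ and $|e|=|\sigma|$, and $e,\sigma_2$ are the only edges entering or leaving $B$.

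In $\Sigma$, the curve $\sigma\cup e$ is simple and closed, with angles $\pi,\pi$ on one side and $2\pi,2\pi$ on the other. The number of preimages in $B$ is locally constant off this curve. It is $2$ on the first side and $1$ on the second. So the second side is a subsurface $T$ over which $\widehat\Sigma$ has a section, and $T$ has no interior zeros. Identifying $\sigma$ with $e$ turns $T$ into a flat torus $\C/\Lambda$ with an embedded segment $[0,z]$.

Choose a primitive $v\in\Lambda$ with $0<|\Im(\bar vz)|<\operatorname{area}(\C/\Lambda)$. If $z$ has irrational direction, this is possible by density. Otherwise, let $v$ complete the primitive vector in that direction to a basis. A closed geodesic parallel to $v$ then misses the segment. The segment $[z,v]$ is a saddle connection, and its straight extension is a zigzag meeting this geodesic at both ends. We replace $\sigma$ by $[z,v]$ and rotate $q$ accordingly. For $\gamma$ we take a closed geodesic parallel to $\partial T$, just outside $T$.

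\emph{Case 2: $U_1$ reaches $U_2$.} We claim that $\Gamma$ is strongly connected. Let $A$ be the set of vertices with a nonempty path to $U_1$; it contains $U_1,U_2$ and $L$. If $A$ meets $jA$, then $jU_1$ and $jU_2$ reach $U_1$, and the claim follows. Suppose that $A\cap jA=\emptyset$. The edges entering $A$ are then $\sigma_1,\sigma_2$. The edges leaving $A$ have total length $2|\sigma|$, and none of them ends at an endpoint of $\sigma_1$.

Follow a leaving edge, continuing at each zero with angle $\pi$ on its lower side. If we met only leaving edges, they would form the whole top of a cylinder in $A$. This is impossible, since every vertex of $A$ has an outgoing edge ending in $A$. So at some zero a leaving edge $\varepsilon$ is followed by a prong that does not leave $A$. The sector above this prong lies in $A$. So does the next sector, since no edge enters $A$ here. Thus three consecutive sectors lie in $A$, and the other three in $jA$. Exactly two prongs at this zero leave $A$, namely $\varepsilon$ and $j\varepsilon$. In particular, $\varepsilon$ joins two different zeros.

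No other edge leaves $A$. For $g\geq3$ this is because $|\varepsilon|\ge|\sigma|$. For $g=2$ it is because $\hat\iota$ preserves $A$ and exchanges the two zeros not on $\sigma$. Consequently every edge entering or leaving $A$ joins it to $jA$, and $A\cup jA$ contains all vertices. At a zero off $\sigma\cup\varepsilon$, all six sectors would lie in $A$ or all in $jA$, which is absurd. So there are only four zeros, and $g=2$. A Weierstrass point off $\sigma\cup\varepsilon$ would have a preimage interior to $A$, which $\hat\iota$ would send into $jA$. So all six Weierstrass points lie on $\sigma\cup\varepsilon$. But a saddle connection contains at most one of them. This proves the claim.

Leaves in a minimal domain are dense. Hence any two points on edges of $\Gamma$ are joined by an upward path avoiding $\sigma_1,\sigma_2$. This gives closed transverse curves crossing all the required prongs. Finally, take upward paths from such a point $x$ to $jx$ and from $jx$ to $x$. They project to loops $u,v$. The loops $u^{-1},v^{-1}$ have upward lifts with the same endpoints as those of $u,v$. Therefore $\gamma=uvu^{-1}v^{-1}$ is transverse.
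\end{proof}

\subsection{Twisting by a rational function}
Let $s$ be as in Theorem \ref{A}, and put $x=s(0)$ and $q=h(x)$. Using the circle action, we may assume that Lemma \ref{pants} holds for $q$ itself. Choose coordinates $(y,\lambda)\in\mathbb B\times\{|\lambda|<2\}$ on a tubular neighborhood of $s$, where $\mathbb B\subset\C^d$ is a small ball and $s$ is $y=0$. Such coordinates exist by \cite{Siu}. Let $S_+$ and $S_-=-S_+$ be small sectors about the two real half-axes, on which Lemma \ref{wkb} applies to $\partial P$, $\beta$ and $\gamma$.

Choose a branch of $\eta$ on $P\setminus\sigma$; it changes sign across $\sigma$. Let $c_1,c_2,c_3$ be the oriented components of $\partial P$. Consider points of $\M_\lambda$ near $h^{-1}(q)$, with $\lambda\in S_\pm$. The holonomy along $c_i$ has an eigenline $\ell_i$ near the $(-\eta)$-eigenline of the Higgs field. Let $m_i$ be its eigenvalue and $\ell_i'$ the other eigenline. By Lemma \ref{wkb}, locally uniformly as $\lambda\to0$,
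\begin{equation}\label{ham}
H:=\lambda\log(m_1m_2m_3)\longrightarrow Z:=\int_{\partial P}\eta .
\end{equation}
Here $Z$ is a function of $h$, and $Z(x)=\pm2\int_\sigma\eta$ is nonzero and purely imaginary.

The Hamiltonian flow of $H$ for $\omega_\lambda$ twists along all three $c_i$. Twisting by $2\pi i$ is undone by the gauge transformation $-1$ on $P$. So the flow for time $u$ depends only on $b=e^u$, and we write it as $y\mapsto b*y$. By \eqref{ham} and the Cauchy estimates, its vector field converges to the Hamiltonian field $X_Z$ of $Z$ on $\M_0$. That field is tangent to the compact fibers of $h$, and hence complete. Thus $b*y$ converges to a holomorphic $\C^*$-action near $h^{-1}(q)$, uniformly for $b$ in compact sets. We denote this action by $*$ as well.

\begin{lemma}\label{flip}
After interchanging $S_+$ and $S_-$ if necessary, the following hold for small $\lambda$.
\begin{enumerate}
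\item Let $y(\lambda)$ be a local section with values in $\mathbb B$, and suppose $m_1m_2m_3=1$ at $\lambda=a\in S_\pm$. Let $b$ have a simple zero at $a$ if $a\in S_+$, and a simple pole if $a\in S_-$. Then $b(\lambda)*y(\lambda)$ extends holomorphically over $a$ as a map to the full character variety.
\item For $y\in\mathbb B$ and $b$ in a compact subset of $\C^*$, the traces along $\gamma$ satisfy $\tr_\gamma(b*y)=(1+O(\lambda))\tr_\gamma(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A character of $\pi_1(P)$ is determined by its three boundary traces. At $\lambda=a$ it is therefore the character of a diagonal representation. So there is a parallel line over $P$ which equals $\ell_i$ on all three $c_i$, or $\ell_i'$ on all three.

The arc $\beta$ joins some $c_i$ to some $c_l$ and crosses $\sigma$ once. By Lemma \ref{wkb}, in one sector transport along $\beta$ takes $\ell_i'$ close to $\ell_l$. Call this sector $S_+$. In $S_-$, it takes $\ell_i$ close to $\ell_l'$. Thus the parallel line is $\ell_i$ if $a\in S_+$, and $\ell_i'$ if $a\in S_-$.

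Regard $y(\lambda)$ as a local system of modules over the ring of holomorphic germs at $a$. Over $P$, pass to the subsystem of sections whose value at $a$ lies in the parallel line. It is again free of rank two. For $a\in S_+$ its restriction to $c_i$ is $\ell_i\oplus(\lambda-a)\ell_i'$. So $\diag(1,b^{-1})$ glues it isomorphically to the original system outside $P$. For $\lambda\neq a$ the result is $b*y$, as one sees by multiplying by $b^{1/2}$ on $P$. For $a\in S_-$ use $\diag(b,1)$. This proves (1).

Twisting inserts a matrix into the holonomy along $\gamma$ at each crossing with $\partial P$. Up to $O(\lambda)$, this matrix is diagonal in the eigenframe of the Higgs field. By Lemma \ref{wkb}, each insertion multiplies the trace by $b^{\pm1/2}+O(\lambda)$. The arcs of $\gamma$ in $P$ avoid $\sigma$, so the factors at the two ends of each arc cancel. This proves (2).
\end{proof}

\subsection{Construction of the sections}

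\begin{proof}[Proof of Theorem \ref{A}]
By reality we may assume $|\lambda_0|\le1$. Let $\epsilon=\epsilon_n\in S_+$ be real, with $|\epsilon|=|Z(x)|/(2\pi n)$. Fix $r>0$ so that the discs $|\lambda\mp\epsilon|<2r|\epsilon|$ lie in $S_\pm$. Shrink $\mathbb B$ so that $|Z/Z(x)-1|<r/8$ on it.

Let $Y_\pm$ be holomorphic maps from these discs to $\mathbb B$, and let $\nu\in\{1,1+1/n\}$. By \eqref{ham} and Rouch\'e's theorem, for large $n$ the equation
\[H(Y_\pm(\lambda),\lambda)=\pm\nu Z(x)\lambda/\epsilon\]
has exactly one solution $a_\pm^\nu$ in $|\lambda\mp\epsilon|<r|\epsilon|/4$. It depends holomorphically on $Y_\pm$. Since $\nu Z(x)/\epsilon\in2\pi i\Z$, we have $m_1m_2m_3=1$ there. Put
\[b(\lambda)=\prod_\nu\frac{\lambda-a_+^\nu}{\lambda-a_-^\nu}.\]
Outside the discs $|\lambda\mp\epsilon|<r|\epsilon|/2$, the function $b$ takes values in a fixed compact annulus $\mathcal A\subset\C^*$.

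By Lemma \ref{flip}(1), $b*Y_\pm$ is holomorphic on its whole disc. By Lemma \ref{flip}(2) and the maximum principle, $\tr_\gamma(b*Y_\pm)/\tr_\gamma(Y_\pm)$ is close to $1$ throughout the disc. So $\tr_\gamma(b*Y_\pm)$ is large. A reducible representation has trace $2$ on null-homologous curves. Hence $b*Y_\pm$ is everywhere irreducible.

\emph{Gluing.} By Lemma \ref{extend}, and after shrinking $\mathbb B$, the map $(b,y)\mapsto b*y\in\M_0$ extends to a holomorphic map $\Theta(b,y,\lambda)\in\M_\lambda$, for $b$ near $\mathcal A$ and $|\lambda|\le2\delta$. After reparametrizing $y$, we have $\Theta(1,y,\lambda)=(y,\lambda)$. We take $\delta<1/4$, and $2\delta<|\lambda_0|$ if $\lambda_0\neq0$. For $y$ in a smaller ball and small $\lambda\in S_\pm$, the convergence of the actions gives
\[b*(y,\lambda)=\Theta(b,G(b,y,\lambda),\lambda),\]
where $G$ is holomorphic and $G\to y$ uniformly as $\lambda\to0$.

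Consider piecewise maps $(Y_+,Y_-,Y_0,Y_\infty)$ for the circles $|\lambda\mp\epsilon|=r|\epsilon|$ and $|\lambda|=\delta$. Here $Y_0$ is the middle piece and $Y_\infty$ the outer one. The local sections $b*Y_\pm$, $\Theta(b,Y_0,\lambda)$ and $Y_\infty$ fit together if
\[Y_0=G(b,Y_\pm,\lambda),\qquad (Y_\infty,\lambda)=\Theta(b,Y_0,\lambda)\]
on the respective collars. Since $b\to1$ on the outer collar, these equations have the form $[Y]=J_n(Y)$ with $J_n\to0$ uniformly.

Lemma \ref{glue} now gives a section $F_n(f)$ over the closed disc for every $f$ in a fixed ball about $0\in\W_+$. On the unit circle, $F_n(f)\to f$ in $\W$, uniformly in $f$. Also $F_n(f)(\lambda_0)\to f(\lambda_0)$ uniformly. For $\lambda_0=0$, note that $a_\pm^\nu/\epsilon\to\pm Z(f(0))/Z(x)$, so that $b(0)\to1$.

\emph{Reality.} The involution $\tau$ induces a smooth involution $T$ of a neighborhood of $0\in\W$, whose fixed points are the real loops. Let $L=dT(0)$. The local diffeomorphism $\kappa=(1+LT)/2$ conjugates $T$ to $L$. We have to solve $\Xi(F_n(f))=0$, where
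\[\Xi(f)=\big((1-L)\kappa(f),\,f(\lambda_0)\big)\in\ker(1+L)\times\C^d .\]
The derivative of $\Xi$ at $0\in\W_+$ is invertible. Indeed, the normal bundle $N$ of $s$ has $H^1(N)=0$, which says that $\W=\W_++L\W_+$. So $1-L$ maps $\W_+$ onto $\ker(1+L)$. Its kernel consists of the real sections of $N=\OO(1)^d$, and evaluation at $\lambda_0$ maps these isomorphically onto $\C^d$.

Since $\Xi\circ F_n\to\Xi$ in $C^1$, there are solutions $f_n\to0$. The sections $F_n(f_n)$ extend to real sections $s_n$ through $s(\lambda_0)$, and (2) follows from the construction. The value at $\lambda_0$ can be varied freely, so Lemma \ref{normal} gives the normal bundle.

\emph{The sign.} Fix $z\notin P$, and consider the principal $\mathrm{PSL}(2,\C)$-bundle of $\lambda$-connections framed at $z$. Lift the coordinate chart and $\Theta$ to it, continuously and compatibly. This is possible because the group is connected and $\mathcal A$ retracts to a circle. We obtain a lift of $s_n$ outside the two small discs, which converges on the unit circle to a lift of $s$.

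Over the small discs the frames of $Y_\pm$ lift $s_n$, since nothing was changed near $z$. On the boundary circles, the two lifts differ by the value at $(b,Y_\pm,\lambda)$ of a continuous map to $\mathrm{PSL}(2,\C)$, defined on the product of $\mathcal A$, a ball and a sector. Since $b$ winds twice and $\pi_1(\mathrm{PSL}(2,\C))=\Z/2$, these loops are contractible. So the first lift extends over the disc. By \eqref{sign}, the signs of $s_n$ and $s$ agree for large $n$.

\emph{The energy.} Near $\mu=0$ we have
\[s_n(\epsilon\mu)\longrightarrow\Big(\frac{\mu-1}{\mu+1}\Big)^2*x,\qquad\text{so}\qquad\epsilon s_n'(0)\longrightarrow-4X_Z(x).\]
The energy is the value on $s_n'(0)$ of a multiple of the linear form $\int\tr(\Phi\wedge\dot{\bar\partial})$, which is continuous along $\M_0$. On $X_Z$ this form is a nonzero multiple of $dZ(q)=Z(x)/2\neq0$. This proves (3). In particular, a subsequence consists of distinct sections.
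\end{proof}

\section{Real sections through a prescribed Higgs bundle}\label{s4}

A bundle is \emph{very stable} if it has no nonzero nilpotent Higgs field. Such bundles form a dense open subset of the moduli space of stable bundles \cite{La}. The next theorem puts no condition on the spectral curve.

\begin{theorem}\label{B}
Let $x=(E,\Phi)$ be a stable Higgs bundle, and suppose that $E$ is either very stable or not semistable. Then infinitely many real sections with normal bundle $\OO(1)^d$ pass through $x$. If $E$ is very stable, they can be chosen admissible and $\tau$-positive.
\end{theorem}

We will find coordinates on a region of large flat connections in which complex conjugation is linear. In these coordinates, the reality condition for sections through $x$ becomes explicitly solvable in the limit.

\subsection{Real coordinates near infinity}
The limit $x_0=\lim_{\zeta\to0}\zeta\cdot x$ is stable. It is $(E,0)$ if $E$ is stable. Otherwise it is $(L\oplus L^{-1},\varphi)$, where $L$ destabilizes $E$ and $\varphi\colon L\to L^{-1}K$ is induced by $\Phi$. The deformation complex at $x_0$ is graded, and the weights of $\C^*$ on $T_{x_0}\M_0$ lie in $\{-1,0,1,2\}$.

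Choose coordinates $(y_{-1},y_0,y_1,y_2,\lambda)$ on a polydisc about $x_0$ in which the action is linear, with $y_i$ of weight $i$. The parametrization extends equivariantly to the union of all translates of the polydisc. If $E$ is stable, $y_{-1}$ and $y_2$ are absent. In that case we take the $\lambda$-connection with coordinates $(y_0,y_1,\lambda)$ to be $(E_{y_0},\lambda\partial_{y_0}+y_1)$, where $\partial_{y_0}$ is a holomorphic connection and $y_1$ a Higgs field.

Let $\mathcal U=\{y_{-1}=y_0=\lambda=0\}$ be the set of Higgs bundles flowing to $x_0$. It has dimension $k$, because $\omega_0$ has weight one. Write $x=(0,0,x_1,x_2)\in\mathcal U$.

The map $h|_{\mathcal U}$ is dominant. If $E$ is very stable, it is a homogeneous map between spaces of equal dimension that vanishes only at $0$, so it is finite. In the other case we use Hecke modifications, as in \cite{HaHi}. Let $q$ have no zero on the divisor of $\varphi$, and give $L\oplus LK^{-1}$ the companion Higgs field of $q$. At each point of the divisor, allow poles in one eigenline, of order equal to the multiplicity. The resulting Higgs bundle has trivial determinant, contains $L$ as a subbundle, and induces $\varphi$ up to scale. So it lies in $\mathcal U\cap h^{-1}(q)$.

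Choose $a\in\mathcal U$ such that $q=h(a)$ is simple and $h|_{\mathcal U}$ is a local isomorphism at $a$. After acting by $\C^*$, we may assume that $a$ is close to $x_0$ and that the foliation of $q$ has no saddle connection. Its lift to $\widehat\Sigma$ is then minimal, so any two regular points of $\widehat\Sigma$ are joined by an upward path.

Moreover, every essential closed curve is homotopic to a transverse one. Indeed, its flat geodesic representative contains no segment of a leaf. At a zero it passes between two different sectors. These are adjacent, so it can be pushed across their common prong.

Let $V$ be the $(-1)$-eigenspace of $j$ on $H^1(\widehat\Sigma,\C)$, with its real structure and Hodge metric. It has dimension $d$, and $\xi\mapsto[\xi/2\eta]$ identifies $H^0(K^2)$ with $V^{1,0}$. Let $\mathcal B$ be a space of Beltrami differentials mapping isomorphically to $H^1(K^{-1})$. Then $p\mapsto[p\eta]$ identifies $\mathcal B$ with $V/V^{1,0}$. In this way every element of $V$ has a \emph{$\mathcal B$-component}.

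For $q'$ near $q$, let $(\bar\partial_{q'},\Psi_{q'})$ represent the point of $\mathcal U\cap h^{-1}(q')$ near $a$, and put $\Psi=\Psi_q$. The map $(p,q')\mapsto(\bar\partial_{q'}+p\Psi_{q'},\Psi_{q'})$ is a local biholomorphism to $\M_0$. Restrict $p$ to a ball, which may be arbitrarily large. By Lemma \ref{extend}, this family extends to a holomorphic family $D(p,q',\hbar)$ of $\hbar$-connections. For small $\hbar>0$ and bounded $\xi$, the flat connection of $D(p,q+\hbar\xi,\hbar)$ has the form
\begin{equation}\label{large}
\nabla_\hbar(p,\xi)=d+\hbar^{-1}\Psi+A,\qquad A\text{ bounded}.
\end{equation}

\begin{proposition}\label{coords}
There are $\hbar_n\to0$ and holomorphic $V$-valued coordinates $Y_n$ on the connections $\nabla_{\hbar_n}(p,\xi)$, defined on any compact set for large $n$, with the following properties.
\begin{enumerate}
\item $Y_n(p,\xi)\to\theta(p)+[\xi/2\eta]$ locally uniformly, where $\theta$ is holomorphic and $\theta(p)$ has $\mathcal B$-component $p$.
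\item On any closed ball about $0\in V$ within the range of this limit, and for large $n$, conjugate coordinates correspond to complex conjugate representations.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $c$ be a closed transverse curve with upward lift $\hat c$. Lemma \ref{wkb} gives
\begin{equation}\label{traces}
\log\tr_c=\hbar^{-1}\int_{\hat c}\eta+\mathrm{const}+\int_{\hat c}\Big(\vartheta_p+\frac{\xi}{2\eta}\Big)+O(\hbar),\qquad\vartheta_p=\frac{\tr(\Psi A_p)}{2\eta}.
\end{equation}
Here $A_p$ is the difference of the connections $\nabla^0$ at $(p,q)$ and $(0,q)$. The form $\vartheta_p$ is odd, extends over the ramification points, and has $(0,1)$-part $p\eta$. It is closed, because \eqref{traces} is unchanged by small deformations of $c$, and such curves pass through every regular point.

Choose a pants decomposition $c_1,\dots,c_k$ in which $g$ curves lie inside disjoint one-holed tori and the others separate $\Sigma$. Choose $d_i$ disjoint from the $c_l$ with $l\neq i$, and meeting $c_i$ essentially once in the first case and twice in the second. Put $\kappa_i=1/2$ or $1$ accordingly. After twisting by $u$ along $c_i$, the trace of $d_i$ is
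\[\phi(u)=\alpha_+e^{\kappa_iu}+\alpha_0+\alpha_-e^{-\kappa_iu}.\]
Let $m$ be the larger eigenvalue along $c_i$. Then $\phi(2N\log m)$ is the trace of the $N$-fold Dehn twist of $d_i$. Using $N=0,1,2$ and \eqref{traces}, we find that the three coefficients are $O(e^{C/\hbar})$.

The transverse measure of the $N$-fold twist tends to infinity with $N$, since that of $c_i$ is positive \cite{FLP}. So for a fixed large $N$ its trace grows faster than $e^{C/\hbar}$, and the first term dominates. Replacing $d_i$ by this curve, we get
\begin{equation}\label{bracket}
\phi'(0)/\phi(0)\longrightarrow\kappa_i .
\end{equation}

Let $X$ be the $d$-tuple formed by the $\log\tr_{c_i}$ and $\log\tr_{d_i}$. The first $k$ functions Poisson commute. By \eqref{bracket}, their brackets with the last $k$ tend to an invertible diagonal matrix. So $dX_1\wedge\dots\wedge dX_d$ is asymptotic to a nonzero constant times $\omega_B^k$. In the variables $(p,\xi)$, the form $\omega_B^k=\hbar^{-k}\omega_\hbar^k$ converges to a volume form. By \eqref{traces}, the periods over the $\hat c_i$ and $\hat d_i$ are therefore linear coordinates on $V$, defined over $\R$. We use them to regard $X$ as $V$-valued.

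Choose $\hbar_n\to0$ so that the imaginary parts of these periods of $\hbar_n^{-1}\eta$ tend to $0$ modulo $2\pi$. The constant in \eqref{traces} is the sum of a real class and a class in $V^{1,0}$. Subtracting from $X$ a suitable element of $\R^d+2\pi i\Z^d$ thus gives $Y_n$ satisfying (1). The limit is biholomorphic onto its range, so the $Y_n$ are coordinates.

By the identity theorem, it remains to show that the representation is real when $Y_n$ is real. The traces of all $c_i$ and $d_i$ are then real and large. The restriction to each pair of pants is irreducible, since the commutator of its generators has large trace. Its character is real and its boundary holonomies are hyperbolic, so it is conjugate into $\SL(2,\R)$. Hence our representation arises from an $\SL(2,\R)$-representation by imaginary twists along the $c_i$.

Fix a curve, with twist $it$, and base $\phi$ at the real representation. Its coefficients are then real, and
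\[\Im\phi(it)=(\alpha_+-\alpha_-)\sin\kappa t,\qquad\Re\phi'(it)=\kappa(\alpha_+-\alpha_-)\cos\kappa t .\]
The first quantity vanishes. The second does not, by \eqref{bracket}. So $\sin\kappa t=0$. For $\kappa=1/2$ the regluing map is $\pm1$. For a separating curve, the twist conjugates one side by a power of $\diag(i,-i)$, which normalizes $\SL(2,\R)$. So the representation is real.
\end{proof}

\subsection{Construction of the sections}

\begin{proof}[Proof of the first part of Theorem \ref{B}]
Put $\hbar=\hbar_n$, and let $v$ range over a bounded set of vectors of weight two. Let $y$ be a holomorphic map from $|\lambda|<2\delta$ to $\M_\hbar$, with values near $a$. On the collar of $|\lambda|=\delta$, consider the flat connections
\begin{equation}\label{shift}
y(\lambda)+\frac\hbar\lambda\Big(0,\,0,\,x_1,\,v+\frac\hbar\lambda x_2\Big)\in\M_\hbar .
\end{equation}
Acting by $\lambda/\hbar$ shows that they define the section
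\begin{equation}\label{inner}
\Big(\frac\hbar\lambda y_{-1},\ y_0,\ x_1+\frac\lambda\hbar y_1,\ x_2+\frac\lambda\hbar v+\frac{\lambda^2}{\hbar^2}y_2,\ \lambda\Big).
\end{equation}
If $y_{-1}(0)=0$, this is a holomorphic section of $\M_{Hod}$ over all of $|\lambda|<2\delta$. Indeed, acting by $\min(\zeta_0,\hbar/|\lambda|)$, for a fixed small $\zeta_0>0$, moves \eqref{inner} into the polydisc. The section passes through $x$ if
\begin{equation}\label{through}
y_{-1}(0)=0,\qquad y_0(0)=0,\qquad y_{-1}'(0)=0 .
\end{equation}

Put $w(p,v)=[dh(0,0,x_1,v)/2\eta]\in V^{1,0}$, where $dh$ is taken at the point $(p,q)$ of $\M_0$ and $p$ is small. By Proposition \ref{coords}(1), the connection \eqref{shift} has coordinate
\[Y_n(y(\lambda))+\lambda^{-1}w(p,v)+o(1),\]
where $p$ is the $\mathcal B$-component of $Y_n(y(\lambda))$.

Let $(Y_{\rm in},Y_{\rm out})$ be a $V$-valued piecewise map for the circle $|\lambda|=\delta$, and let $p(\lambda)$ be the $\mathcal B$-component of $Y_{\rm in}$. Inside, use \eqref{shift} for the map $y$ with coordinate
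\[Y_{\rm in}-\lambda^{-1}\big(w(p(\lambda),v)-w(p(0),v)\big).\]
Outside, use the connections with coordinate
\[F=Y_{\rm out}+\lambda^{-1}w(p(0),v).\]
Agreement on the collar is an equation $[Y]=J_n(Y,v)$ with $J_n\to0$. Lemma \ref{glue} solves it for $f$ near any given $f_0\in\W_+$ with $f_0(0)=0$, provided $\delta$ is small.

By Proposition \ref{coords}(2), we obtain a real section through $x$ if \eqref{through} holds and $F(-\lambda)=\overline{F(\lambda)}$ on the unit circle. These equations in $(f,v)$ converge in $C^1$. The functions $(y_{-1},y_0)$ are local coordinates on $h^{-1}(q)$ at $a$. So the limiting equations are equivalent to
\begin{equation}\label{limit}
f+\lambda^{-1}w(p(0),v)\ \text{ is real},\qquad p(0)=0,\qquad dy_{-1}(p'(0))=0,
\end{equation}
where $p$ is now the $\mathcal B$-component of $f$. Since $V^{1,0}$ contains no nonzero real class, the first two equations say that $f=-\lambda\bar w$, with $w=w(0,v)$.

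To interpret the third equation, note that $\omega_0(\partial_{y_2},\partial_{y_i})$ has weight $-1-i$. It therefore vanishes on $\mathcal U$ for $i\geq0$. So at $a$ the forms $\omega_0(\partial_{y_2},\cdot)$ span the same space as the $dy_{-1}$. For $\dot p\in\mathcal B$ and a tangent vector $u$, the pairing $\omega_0(u,\dot p)$ is a fixed nonzero multiple of $\int_{\widehat\Sigma}(dh(u)/2\eta)\wedge\dot p\eta$. Thus the third equation says that $w$ is orthogonal to the subspace
\[V_2=\{w(0,v)-w(0,0)\}\subset V^{1,0}.\]
The map $v\mapsto w(0,v)$ is affine and injective. So \eqref{limit} has a unique solution $(f_0,v_0)$. It depends only on $a$ and $x$, so the large ball in $\mathcal B$ can be chosen afterwards.

The linearization at this solution is invertible. For a given right-hand side, the second equation determines $\dot p(0)$. The first determines $\Im\dot f(0)$, and the higher coefficients of $\dot f$ in terms of $\dot v$. The third then determines $\dot v$, because the Hodge metric is definite on $V_2$. Finally, $\dot f(0)$ is determined by its imaginary part and its $\mathcal B$-component, and these can be prescribed independently.

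For large $n$ we therefore get real sections $s_n$ through $x$. Their traces at $\lambda=1$ tend to infinity, so infinitely many are distinct. We may also vary $x_1,x_2$ and prescribe small values for $y_0(0)$ and $y_{-1}'(0)$. By \eqref{inner}, this varies $s_n(0)$ freely, and Lemma \ref{normal} gives the normal bundle.
\end{proof}

\subsection{Admissibility}

\begin{proof}[Proof of the second part of Theorem \ref{B}]
Let $E$ be very stable. Fix $z\in\Sigma$, and consider frames of the fiber over $z$ depending on $\lambda$ in the unit circle. Call such a frame \emph{holomorphic} if it extends to a frame of a lift of $s_n$ over the disc. Call it \emph{real} if the holonomy in this frame satisfies $\rho(-\lambda)=\overline{\rho(\lambda)}$.

It suffices to find, for every $z$, a frame $Q$ that is both. We can scale it to have determinant one. Then $g_z(\lambda)=\pm Q(\lambda)\overline{Q(-\bar\lambda^{-1})}^{-1}$ has the required factorization, and the sign in \eqref{sign} is positive.

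In fact it suffices to find a real frame of the form
\begin{equation}\label{almost}
(\text{holomorphic frame})\cdot(1+R)\cdot\diag(e^{u_1},e^{u_2}).
\end{equation}
Here $R,u_1,u_2$ are holomorphic on $1/2<|\lambda|<2$, the $u_i$ are bounded, and $R$ is small in terms of that bound. Indeed, every absolutely convergent Fourier series is the sum of one extending to the disc and one satisfying $u(-\lambda)=\overline{u(\lambda)}$. Splitting the $u_i$ in this way removes the diagonal factor, at the cost of a bounded conjugation of $R$. By the implicit function theorem, $1+R$ is then a holomorphic loop times a real loop.

By reflection, the coordinate of $s_n$ tends to $\lambda^{-1}w-\lambda\bar w$ on $1/2\le|\lambda|\le2$. So $s_n$ has the lift \eqref{large} there. The inner section is lifted by adding the Higgs field $\hbar x_1/\lambda$ to the member of the family $D$ representing $y(\lambda)$. On the collar the two lifts differ by a gauge transformation $1+O(\hbar)$, since it depends holomorphically on the parameter $\hbar/\lambda$ in \eqref{shift} and is $1$ when this parameter vanishes. We factor this loop. It follows that the standard frame for \eqref{large} is holomorphic up to a factor $1+O(\hbar)$, uniformly in $z$.

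\emph{Near a zero of $q$.} Put $t=1/\hbar$. Choose a coordinate and a frame in which $\Psi=\left(\begin{smallmatrix}0&1\\z&0\end{smallmatrix}\right)dz$. We use the weighted norm
\[|(v_1,v_2)|_z=\varrho^{1/4}|v_1|+\varrho^{-1/4}|v_2|,\qquad\varrho=\max(|z|,t^{-2/3}).\]
The model connection $d+t\Psi$ is Airy's equation. For $l\in\Z/3$ it has a solution $a_l$ decaying along the ray $\arg z=2\pi l/3$. We normalize by $a_0+a_1+a_2=0$ and $\det(a_0,a_1)=1$. The asymptotics of the Airy function give, uniformly on the two closed sectors adjacent to this ray,
\[|a_l|_z\asymp e^{-t\chi_l(z)},\qquad\chi_l(z)=\tfrac23|z|^{3/2}\cos\big(\tfrac32(\arg z-\tfrac{2\pi l}3)\big).\]
Between the rays $l$ and $l+1$ we have $\chi_{l+1}=-\chi_l$.

Fix a small $r>0$, and put $z_l=re^{2\pi il/3}$. Choose a closed transverse curve that starts at $z_l$ in the inward direction. By Lemma \ref{wkb}, the attracting eigenline of its holonomy is within $O(\hbar)$ of the line of $a_l(z_l)$. Let $\psi_l$ be the parallel section of \eqref{large} in this eigenline that has the same first component as $a_l$ at $z_l$.

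Any point with $|z|\le r$ in the two adjacent sectors is reached from $z_l$ by a radial segment followed by a circular arc. Along this path $\chi_l$ decreases. So the model propagator from $z'$ to $z''$ has weighted norm $O(e^{t(\chi_l(z')-\chi_l(z''))})$. The perturbation $A$ has weighted norm $O(\varrho^{-1/2})$, with integral $O(r^{1/2})$ along the path. Gronwall's inequality gives
\[|\psi_l-a_l|_z\le\big(Cr^{1/2}+o(1)\big)|a_l|_z ,\]
with $C$ independent of $r$. Evaluating at $z=0$, we see that the $\psi_l$ can be rescaled so that their sum is zero, while keeping an estimate of this form.

In the frame $(\psi_0,\psi_1)$, the three attracting lines have fixed, distinct real positions. This normalization selects a unique representation in each conjugacy class, and it commutes with complex conjugation. So the frames $(\psi_l,\psi_{l+1})$ are real.

Between the rays $l$ and $l+1$, put $c=e^{t\chi_l(z)}$. The frame $(ca_l,c^{-1}a_{l+1})$ is independent of $\lambda$, has determinant one, and is bounded in the weighted norm. In that norm the factor $1+O(\hbar)$ above becomes $1+O(\hbar^{2/3})$. Hence the real frame $(c\psi_l,c^{-1}\psi_{l+1})$ has the form \eqref{almost}, with $u_i=0$ and $R=O(r^{1/2})+o(1)$. This is small enough for a suitable fixed $r$ and large $n$.

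\emph{Away from the zeros.} Let $z$ lie outside these open discs. Take the point $z_0$ on one of them. Choose two transverse paths that start at $z_0$ in the inward direction and whose upward lifts end at the two points over $z$. Transport $\psi_0$ along both paths.

By Lemma \ref{wkb}, the results are $e^{u_i}(e_i+O(\hbar))$, where $e_1,e_2$ are eigenvectors of $\Psi$ at $z$. Each $u_i$ is a real constant plus a bounded holomorphic function of $\lambda$. The two vectors differ by a holonomy matrix, which is a real loop in the transported frame $(\psi_0,\psi_1)$. So they form a real frame. After positive rescaling it has the form \eqref{almost}, with $R=O(\hbar)$. By compactness the estimates are uniform in $z$. This completes the proof.
\end{proof}

\begin{remark}\label{open}
(i) If a real section passes through $(E,0)$, its flat connections extend holomorphically to $\lambda=0$. Their traces are then holomorphic on $\C P^1$, and hence constant. So Theorem \ref{B} with $\Phi=0$ shows that every very stable bundle carries infinitely many holomorphic connections with monodromy in $\SL(2,\R)$.

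(ii) We do not know whether \emph{every} point of $\M_{DH}$ lies on infinitely many real sections. Over $\C^*$, our results leave out the points of $\mathcal D$. Over $0$, and symmetrically over $\infty$, they leave out the Higgs bundles for which $h$ is not simple and $E$ is semistable but not very stable. By (i), a full answer would decide whether every stable bundle has infinitely many connections with real monodromy.
\end{remark}

\end{document}
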